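# The uniform Hirshberg–Phillips obstruction: a sharp threshold, and a simple AH algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirshberg and Phillips proved that no unital homomorphism $C(S^{2n})\to C(S^{2k},M_d)$ is injective on $K_0$ when $k\notin\{n,\dots,n+d-1\}$. We determine exactly when this obstruction holds for approximately multiplicative maps with a tolerance independent of $k$ and $d$: it does so on a set of excluded pairs $(k,d)$ if and only if $nd-k$ is bounded above on that set. We also show that the obstruction survives in a simple monotracial AH algebra. This answers both questions posed by Hirshberg and Phillips.

## 1. Introduction

Let $\beta_t$ generate $\widetilde K^0(S^{2t})$. Fix $n\ge2$ and a projection $p\in M_l(C(S^{2n}))$ with $[p]=\operatorname{rank}(p)+\beta_n$.

Let $F\subset C(S^{2n})$ be finite and let $\varepsilon>0$. A unital completely positive (ucp) map $\varphi\colon C(S^{2n})\to D$ is *$(F,\varepsilon)$-multiplicative* if $\|\varphi(fg)-\varphi(f)\varphi(g)\|<\varepsilon$ for all $f,g\in F$. If $\varphi$ is sufficiently multiplicative, with a tolerance depending only on $p$, then $1/2$ is not in the spectrum of $\varphi^{(l)}(p)$. Whenever $1/2$ is not in this spectrum, put
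$$\varphi_\#(p)=[\chi_{(1/2,\infty)}(\varphi^{(l)}(p))]\in K_0(D).$$

For $D=C(S^{2k},M_d)$, call $\varphi$ **essential** if $\varphi_\#(p)$ is defined and has nonzero $\beta_k$-component. A unital homomorphism is essential exactly when it is injective on $K_0$.

### Previous results

Blackadar [B] constructed essential homomorphisms for $n\le k\le n+d-1$. Ordered $K$-theory excludes them for $k>nd$. Dădărlat and Némethi [DN] studied homomorphisms in the stable range, where $d$ is large.

Hirshberg and Phillips [HP, Theorem 4.1] solved Blackadar's existence problem: there are no essential homomorphisms when $k\notin\{n,\dots,n+d-1\}$. By compactness they extended this to approximately multiplicative maps, with $(F,\varepsilon)$ depending on the matrix size [HP, Proposition 5.2].

They asked whether the obstruction survives in a simple AH algebra [HP, Question 5.5], and whether $(F,\varepsilon)$ can be chosen uniformly along increasing sequences $(k_i),(d_i)$ [HP, Question 5.6]. I know of no earlier answer to either question.

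### New results

**Theorem A (uniform obstruction).** For every integer $\Delta\ge0$ there is a pair $(F,\varepsilon)$ with the following property. For all $k,d\geq1$ with
$$k\notin\{n,\dots,n+d-1\}\qquad\text{and}\qquad nd-k\le\Delta,$$
no $(F,\varepsilon)$-multiplicative ucp map $C(S^{2n})\to C(S^{2k},M_d)$ is essential.

The bound on $nd-k$ cannot be relaxed.

**Theorem B (existence).** For every $(F,\varepsilon)$ there is $\Delta$ such that, for all $k,d\ge1$ with $nd-k>\Delta$, there is an essential $(F,\varepsilon)$-multiplicative ucp map $C(S^{2n})\to C(S^{2k},M_d)$.

Thus essential homomorphisms stop at $k=d+n-1$, while essential approximate homomorphisms of any prescribed accuracy exist up to $k=nd-O(1)$. Together the two theorems answer [HP, Question 5.6] for every sequence.

**Corollary.** Let $\mathcal S$ be a set of pairs $(k,d)$ with $k\notin\{n,\dots,n+d-1\}$. A single $(F,\varepsilon)$ excludes essential maps for all pairs in $\mathcal S$ if and only if $\sup_{\mathcal S}(nd-k)<\infty$.

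For example, the answer is positive for $k=nd$, $d\ge2$, and negative for $k=n+d$.

The last theorem answers [HP, Question 5.5] affirmatively.

**Theorem C.** For every $n\ge2$ there are a simple unital AH algebra $A$ with a unique tracial state and an order embedding
$$\alpha\colon K_0(C(S^{2n}))\to K_0(A),\qquad \alpha([1])=[1_A],$$
which is induced by no homomorphism. Moreover, for some $(F,\varepsilon)$, no $(F,\varepsilon)$-multiplicative ucp map $\varphi\colon C(S^{2n})\to A$ satisfies $\varphi_\#(p)=\alpha([p])$.

### Methods

Theorems A and C come from a new description of the obstruction for $k\ge n+d$: it is a failure of positivity on $K_0$ after tensoring with $C(\mathbb{CP}^j)$. This also gives a short independent proof of the nonexistence theorem in that range. The algebra in Theorem C uses Villadsen's twisted point evaluations [V].

Theorem B takes more work. We build almost commuting matrices over a space of Gram factorizations of moment matrices. To study that space we adapt Agrachev's dual cone method for quadratic inequalities (see [AL]). The almost commuting matrices come from a finite-dimensional version of the quasicentral construction of Connes and Higson [CH].

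The cases $k<n$ of Theorems A and B follow from known results and are included for completeness. For $n=1$ the bounds $nd$ and $n+d-1$ coincide, and ordered $K$-theory already gives a uniform obstruction.

## 2. Conventions

Cohomology has rational coefficients. Put $u_t=\operatorname{ch}(\beta_t)\in H^{2t}(S^{2t})$. We identify $K_0(C(X,M_d))$ with $K^0(X)$, so the unit has class $d$. Recall that
$$r+s\beta_t\ge0\quad\Longleftrightarrow\quad r\ge t,\ \text{ or }\ (r\ge0\text{ and }s=0). \tag{1}$$
The total Chern class of a $K$-class $y$ satisfies
$$\log c(y)=\sum_{t\ge1}(-1)^{t-1}(t-1)!\,\operatorname{ch}_t(y). \tag{2}$$
A class with a nonzero Chern class $c_t$, where $t$ exceeds its rank, is not positive.

For C\*-algebras $D_i$, write $\mathcal Q(D_i)=\prod D_i/\bigoplus D_i$. The coordinate maps show that $K_*(\bigoplus D_i)\to K_*(\prod D_i)$ is injective. Hence $K_*(\prod D_i)\to K_*(\mathcal Q(D_i))$ is surjective, and we obtain a map
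$$K_*(\mathcal Q(D_i))\to\prod K_*(D_i)\Big/\bigoplus K_*(D_i),\qquad y\mapsto(y_i).$$
By lifting classes to the product, one sees that this map commutes with sequences of homomorphisms, boundary maps of sequences of extensions, external products, and suspension. Projections lift to the product, so if $y$ is positive then $y_i$ is positive for large $i$.

An asymptotically multiplicative sequence of ucp maps $\varphi_i\colon C(S^{2n})\to D_i$ defines a unital homomorphism $\Phi$ into $\mathcal Q(D_i)$, and $(\Phi_*[p])_i=(\varphi_i)_\#(p)$ for large $i$. Conversely, every unital homomorphism $C(S^{2n})\to\mathcal Q(D_i)$ arises this way, by the Choi–Effros lifting theorem [CE].

## 3. A positivity obstruction

Let $Z=\mathbb{CP}^j$. Let $L$ be a line bundle whose first Chern class $x$ generates the cohomology ring of $Z$, and put $E_0=L\oplus\mathbb C^{n-1}$.

**Lemma 3.1.** There is a rank $n$ bundle $E$ over $S^{2n}\times Z$ which restricts to $E_0$ on $\{\mathrm{pt}\}\times Z$ and satisfies $c(E)=1+x+\lambda u_n$ for some $\lambda\ne0$.

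*Proof.* Let $\mathcal G_i$ be the group of unitary automorphisms of $E_0|_{\mathbb{CP}^i}$. Restriction $\mathcal G_i\to\mathcal G_{i-1}$ is a fibration with fiber $\Omega^{2i}U(n)$ over the identity. So the cokernel of $\pi_{2n-1}(\mathcal G_i)\to\pi_{2n-1}(\mathcal G_{i-1})$ embeds in $\pi_{2n-2+2i}(U(n))$. The even homotopy groups of $U(n)$ are finite.

Therefore some nonzero element of $\pi_{2n-1}(\mathcal G_0)=\pi_{2n-1}(U(n))=\mathbb Z$ lifts to $\pi_{2n-1}(\mathcal G_j)$. Use the lift as a clutching function to define $E$. On $S^{2n}\times\{\mathrm{pt}\}$, the reduced class of $E$ is a nonzero multiple of $\beta_n$. The formula follows because $c(E)$ has no terms of degree above $2n$. ∎

Write
$$[E]=1\times[E_0]+\beta_n\times\eta,\qquad \eta\in K^0(Z).$$
The bundle $E$ depends only on $n$ and $j$. This is the source of the uniformity in Theorem A.

**Proposition 3.2.** Let $j$ be even, let $k\ge n+d$, and let $s\neq0$ be an integer. Then the rank $nd$ class
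$$y=d\times[E_0]+s\beta_k\times\eta\in K^0(S^{2k}\times Z)$$
satisfies $c_{k+j}(y)\ne0$. In particular, $y$ is not positive if $j>nd-k$.

*Proof.* Put $m=k-n$, so $m\ge d$. Since $u_n^2=0$,
$$\log c(\beta_n\times\eta)=\log\Big(1+\frac{\lambda u_n}{1+x}\Big)=\lambda u_n\sum_{i\ge0}(-x)^i.$$
By (2), replacing $\beta_n$ with $\beta_k$ replaces $u_n$ with $u_k$ and multiplies the coefficient of $x^i$ by
$$(-1)^m\frac{(k+i-1)!}{(n+i-1)!}=(-1)^m m!\binom{m+n+i-1}{m}.$$
Comparing coefficients of $z^m$ in $(1-z)^{-(n+i)}=(1-z)^{-(n-1)}(1-z)^{-(i+1)}$ gives
$$\binom{m+n+i-1}{m}=\sum_{t=0}^m\binom{m-t+n-2}{n-2}\binom{i+t}{t}.$$
Also $\sum_i\binom{i+t}{t}(-x)^i=(1+x)^{-t-1}$. Since $u_k^2=0$, we obtain
$$c(y)=(1+x)^d+(-1)^m m!\,s\lambda\,u_k\sum_{t=0}^m\binom{m-t+n-2}{n-2}(1+x)^{d-t-1}.$$
Hence $c_{k+j}(y)$ is a nonzero multiple of
$$u_kx^j\sum_{t=0}^m\binom{m-t+n-2}{n-2}\binom{d-t-1}{j}.$$
Because $j$ is even, $\binom{a}{j}\ge0$ for every integer $a$. So all summands are nonnegative. The summand with $t=d$ occurs since $m\ge d$, and it is positive since $\binom{-1}{j}=1$. ∎

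**Proof of Theorem A.** Only finitely many pairs satisfy $k<n$ and $nd-k\le\Delta$. They are covered by [HP, Theorem 4.1 and Proposition 5.2], which give a suitable $(F,\varepsilon)$ for each fixed excluded pair.

So if the theorem fails, there is an asymptotically multiplicative sequence of essential ucp maps
$$\varphi_i\colon C(S^{2n})\to C(S^{2k_i},M_{d_i}),\qquad k_i\ge n+d_i,\quad nd_i-k_i\le\Delta.$$
Let $\Phi$ be the associated homomorphism. Write $(\Phi_*\beta_n)_i=r_i+s_i\beta_{k_i}$, so that $s_i\ne0$ for large $i$.

The classes $n\pm(\Delta+1)\beta_n$ are positive. By (1), for large $i$ we have $nd_i\pm(\Delta+1)r_i\ge k_i$ for both signs. Thus $(\Delta+1)|r_i|\le\Delta$, and $r_i=0$.

Fix an even $j>\Delta$ and take $E$ from Lemma 3.1. The positive class $(\Phi\otimes\mathrm{id}_{C(Z)})_*[E]$ has coordinates
$$d_i\times[E_0]+s_i\beta_{k_i}\times\eta.$$
These must be positive for large $i$, contradicting Proposition 3.2. ∎

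## 4. Proof of Theorem C

Let $X_1=S^{4n}$, and let $V_1$ be the trivial rank two bundle over $X_1$. Put $X_{i+1}=X_i\times\mathbb{CP}^{n2^i}$. Let $H_i$ be the tautological line bundle over the new factor, and put $h_i=c_1(H_i)$. We suppress pullbacks along coordinate projections.

Choose points $z_i\in X_i$ so that, for each $i_0$, the projections of the $z_i$ with $i\ge i_0$ are dense in $X_{i_0}$. Define
$$V_{i+1}=V_i\oplus\big((V_i)_{z_i}\otimes H_i\big),\qquad A_i=\Gamma(\operatorname{End}V_i),$$
and define unital embeddings
$$\phi_i\colon A_i\to A_{i+1},\qquad \phi_i(f)=f\oplus\big(f(z_i)\otimes1_{H_i}\big).$$
Let $A=\varinjlim A_i$.

By the choice of the $z_i$, each nonzero element of $A_i$ becomes nowhere zero, hence full, at a later stage. So $A$ is simple.

For self-adjoint $f\in A_i$, let $\hat f$ be its normalized fiberwise trace. The value of any tracial state at $f$ lies between $\min\hat f$ and $\max\hat f$. Since $\widehat{\phi_i(f)}=\frac12(\hat f+\hat f(z_i))$, the length of this interval halves at each step. So $A$ has a unique tracial state.

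**Lemma 4.1.** Let $Z$ be a connected finite CW complex, and let $y\in K^0(X_1\times Z)$. Suppose that $y|_{\{\mathrm{pt}\}\times Z}$ is the class of a bundle $W$ of rank $\rho\le2n$, and that $c_t(y)\ne0$ for some $t>\rho$. Then the image of $y$ in $K_0(A\otimes C(Z))$ is not positive.

*Proof.* The images $y^{(i)}\in K^0(X_i\times Z)$ have rank $\rho_i=2^{i-1}\rho\le n2^i$ and satisfy
$$y^{(i+1)}=y^{(i)}+2^{i-1}[H_i\otimes W].$$
The total Chern class of the last summand is a monic polynomial of degree $\rho_i$ in $h_i$, and $h_i^{\rho_i}\ne0$. So the coefficient of $h_i^{\rho_i}$ in $c(y^{(i+1)})$ is $c(y^{(i)})$.

Thus $c_t(y^{(i)})\ne0$ implies $c_{t+\rho_i}(y^{(i+1)})\ne0$. By induction, every $y^{(i)}$ has a nonzero Chern class above its rank, so none is positive. A positive class in the limit is positive at some finite stage. ∎

Define $\alpha(r+s\beta_n)$ to be the image in $K_0(A)$ of $2r+s\beta_{2n}\in K^0(X_1)$. This map preserves the unit, and it is positive by (1).

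Suppose $r+s\beta_n$ is not positive. Then either $r<0$, or $0\le r<n$ and $s\ne0$. In the first case its image has negative rank. In the second, Lemma 4.1 applies with $Z$ a point and $t=2n$. In both cases the image is not positive. So $\alpha$ is an order embedding, and in particular it is injective.

Now take $Z=\mathbb{CP}^2$, with $E$ and $\eta$ as in Section 3. The class
$$\zeta=[1_A]\times[E_0]+\alpha(\beta_n)\times\eta\in K_0(A\otimes C(Z))$$
is the image of $y=2\times[E_0]+\beta_{2n}\times\eta$. Since $2n\ge n+2$, Proposition 3.2 gives $c_{2n+2}(y)\ne0$. By Lemma 4.1 with $W=E_0\oplus E_0$, the class $\zeta$ is not positive.

Suppose there were an asymptotically multiplicative sequence of ucp maps $\varphi_i\colon C(S^{2n})\to A$ with $(\varphi_i)_\#(p)=\alpha([p])$, and let $\Phi$ be the associated homomorphism. The coordinates of the positive class $(\Phi\otimes\mathrm{id})_*[E]$ would eventually equal $\zeta$, a contradiction. This proves the last assertion of Theorem C, which also excludes homomorphisms inducing $\alpha$. ∎

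## 5. A space of Gram factorizations

This section contains the topological part of the proof of Theorem B.

### The space

Let $Y=S^{2n-2}\subset\mathbb R^{2n-1}$. Let $\mathcal F_t\subset C(Y)$ consist of the restrictions of complex polynomials of degree at most $t$. Fix $R\ge1$ and a basis $f_0=1,f_1,\dots,f_q$ of $\mathcal F_R$. Let $e(y)\in\mathbb C^{q+1}$ be the column vector $(f_a(y))_a$. The cone of moment matrices is
$$\mathcal C=\Big\{\int_Ye(y)e(y)^*\,d\mu(y):\ \mu\text{ a finite positive measure on }Y\Big\}.$$
The $(0,0)$ entry of such a matrix is $\mu(Y)$. So $\mathcal C$ has a compact convex base, and it is closed.

Fix $k\ge n$ and $d\ge1$. Put $m=k-n$ and $B=\mathbb{CP}^m$. For a line $\ell\subset\mathbb C^{m+1}$, consider the Hilbert space
$$\mathcal V_\ell=\operatorname{Hom}(\ell,\ell\oplus\mathbb C^d)=\mathbb C\oplus\operatorname{Hom}(\ell,\mathbb C^d).$$
Let $\mathcal E\to B$ be the Hermitian vector bundle with fibers
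$$\mathcal E_\ell=\{w=(w_0,\dots,w_q)\in\mathcal V_\ell^{\,q+1}:\ w_0\in\mathbb C\}.$$
It contains the trivial subbundle $\mathbb C^{q+1}\times B$, on which all $w_a$ are scalars.

Let $G(w)=(\langle w_a,w_b\rangle)_{a,b}$ be the Gram matrix, with inner products linear in the first variable. Define
$$\mathcal L=\{w\in\mathcal E:\ w_0=1,\ G(w)\in\mathcal C\},$$
$$\mathcal L_0=e(Y)\times B\subset\mathcal L.$$
Then $\mathcal L_0\cong Y\times B$ is a closed manifold of dimension $2k-2$.

Both spaces are compact. They are semialgebraic by the theorems of Carathéodory and Tarski–Seidenberg. So $(\mathcal L,\mathcal L_0)$ is homeomorphic to a finite simplicial pair [BCR, Theorem 9.2.1].

Put $\omega=(q+1)^2=(\dim\mathcal F_R)^2$. This number does not depend on $k$ or $d$.

**Proposition 5.1.** If $2(nd-k)>\omega$, then the restriction map $H^{2k-2}(\mathcal L)\to H^{2k-2}(\mathcal L_0)$ is zero.

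We use sheaf cohomology with compact supports [KS, Chapters II–III]. For a map $\pi\colon P\to W$ of locally compact Hausdorff spaces there is a Leray spectral sequence
$$H_c^a(W;R^b\pi_!\mathbb Q)\Longrightarrow H_c^{a+b}(P),\qquad (R^b\pi_!\mathbb Q)_w=H_c^b(\pi^{-1}(w)).$$
It is natural for proper maps over $W$. If $W$ is locally closed in a manifold of dimension $t$, the terms with $a>t$ vanish.

*Proof.* Let $S$ be the unit sphere bundle of $\mathcal E$, and put $\Lambda=\{w\in S:G(w)\in\mathcal C\}$. On $\Lambda$ we have $w_0\ne0$. Hence $(z,w)\mapsto zw/\|w\|$ is a homeomorphism $\mathbb T\times\mathcal L\to\Lambda$. By the Künneth formula it suffices to prove that
$$\iota\colon\mathbb T\times Y\times B\to\Lambda,\qquad \iota(z,y,\ell)=\big(ze(y)/\|e(y)\|,\ \ell\big),$$
induces zero on $H^{2k-1}$.

Let $\Omega$ be the set of Hermitian $(q+1)\times(q+1)$ matrices $\xi$ such that $e(y)^*\xi e(y)>0$ for all $y\in Y$. It is a nonempty open convex subset of $\mathbb R^\omega$, and it is dense in the dual cone of $\mathcal C$. By separation, a Hermitian matrix $G$ satisfies
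$$G\in\mathcal C\iff\operatorname{tr}(\xi G)\ge0\ \text{ for all }\xi\in\Omega. \tag{3}$$
Put
$$P=\{(\xi,w)\in\Omega\times S:\ \operatorname{tr}(\xi G(w))\ge0\},\qquad N=\omega+2k-1.$$
The space $P$ contains $\Omega\times\Lambda$ as a closed subset. For $U\subset\Omega$, write $P_U$ for the part of $P$ over $U$.

**Step 1: restriction $H_c^*(P)\to H_c^*(\Omega\times\Lambda)$ is an isomorphism.**

Project $P\setminus(\Omega\times\Lambda)$ to $S\setminus\Lambda$. The fiber over $w$ is $\Omega\setminus\Omega_w$, where
$$\Omega_w=\{\xi\in\Omega:\operatorname{tr}(\xi G(w))<0\}.$$
This set is open and convex, and it is nonempty by (3). So $H_c^*(\Omega_w)\to H_c^*(\Omega)$ is an isomorphism, and $H_c^*(\Omega\setminus\Omega_w)=0$. The spectral sequence gives $H_c^*(P\setminus(\Omega\times\Lambda))=0$, which proves Step 1.

Let $\xi'$ be obtained from $\xi$ by deleting row and column $0$. Define the open set
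$$U=\{\xi\in\Omega:\ \xi'\text{ has at most }n-1\text{ nonnegative eigenvalues}\},$$
where eigenvalues are counted with multiplicity.

**Step 2: extension by zero $H_c^N(P_U)\to H_c^N(P)$ is surjective.**

On $\mathcal E_\ell$, the Hermitian form $w\mapsto\operatorname{tr}(\xi G(w))$ is unitarily equivalent to $\xi\oplus(\xi')^{\oplus d}$. For any Hermitian form, the set of unit vectors on which it is nonnegative deformation retracts onto the unit sphere of its nonnegative spectral subspace: shrink the negative component to zero and normalize.

Therefore the fibers of $P_{\Omega\setminus U}\to(\Omega\setminus U)\times B$ are compact and homotopy equivalent to spheres of dimension at least $2nd-1$. By hypothesis $2nd-1>N$. So only the row $b=0$ of the spectral sequence can contribute in total degree $N$. It contributes nothing, because $N>\omega+2m$. Hence $H_c^N(P_{\Omega\setminus U})=0$, and the long exact sequence proves Step 2.

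**Step 3: $\mathrm{id}\times\iota$ induces the zero map $H_c^N(P_U)\to H_c^N(U\times\mathbb T\times Y\times B)$.**

The map $\mathrm{id}\times\iota$ factors through the closed subset $O\times B$ of $P_U$, where
$$O=\{(\xi,v)\in U\times\mathbb C^{q+1}:\ \|v\|=1,\ v^*\xi v\ge0\}.$$
By interlacing, each $\xi\in U$ has at most $n$ nonnegative eigenvalues. So the fiber $O_\xi$ is homotopy equivalent to $S^{2t-1}$ for some $1\le t\le n$.

Let $\pi\colon O\to U$ be the projection. The spectral sequence shows that $H_c^*(O)$ vanishes above degree $\omega+2n-1$, and that
$$H_c^{\omega+2n-1}(O)=H_c^\omega(U;R^{2n-1}\pi_!\mathbb Q).$$
The analogous statements hold for $U\times\mathbb T\times Y\to U$. Since $N=(\omega+2n-1)+2m$,
$$H_c^N(O\times B)=H_c^{\omega+2n-1}(O)\otimes H^{2m}(B).$$
By naturality, it suffices to show that the induced map of sheaves $R^{2n-1}$ is zero. Its stalk at $\xi$ is the map on $H^{2n-1}$ induced by
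$$\mathbb T\times Y\to O_\xi,\qquad(z,y)\mapsto ze(y)/\|e(y)\|. \tag{4}$$

If $t<n$, then $H^{2n-1}(O_\xi)=0$. If $t=n$, the map $e/\|e\|\colon S^{2n-2}\to O_\xi\simeq S^{2n-1}$ is null-homotopic. Since $O_\xi$ is $\mathbb T$-invariant, (4) is then homotopic to a map factoring through $\mathbb T$. As $2n-1>1$, it induces zero on $H^{2n-1}$. This proves Step 3.

To finish, let $\theta\in H^{2k-1}(\Lambda)$, and let $o$ generate $H_c^\omega(\Omega)$. By Steps 1 and 2, $o\times\theta$ is the restriction of a class on $P$ that is extended by zero from $P_U$. Extension by zero commutes with proper pullback. So Step 3 gives $o\times\iota^*\theta=0$, and hence $\iota^*\theta=0$. ∎

## 6. Almost commuting matrices and the proof of Theorem B

Keep the notation of Section 5. Put $\nu=m+1+d$, and write $\mathbb C^\nu=\mathbb C^{m+1}\oplus\mathbb C^d$. Let $p_\ell\in M_\nu$ be the projection onto $\ell$, and let $1_d$ be the constant projection onto $\mathbb C^d$. We regard $p_\ell$ as an element of $C(\mathcal L,M_\nu)$.

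**Lemma 6.1.** There are self-adjoint $T_1,\dots,T_{2n-1}\in C(\mathcal L,M_\nu)$ such that, with $T^2=\sum_aT_a^2$:

1. $T_a(p_\ell+1_d)=T_a$;
2. $\|[T_a,T_b]\|=O(1/R)$ and $\|T^2\|\le1+O(1/R)$;
3. $\|T^2p_\ell-p_\ell\|=O(1/R)$;
4. $\|T_a(y,\ell)-y_ap_\ell\|=O(1/R)$ for $(y,\ell)\in Y\times B=\mathcal L_0$.

The implied constants depend only on $n$.

*Proof.* Regard $w\in\mathcal L$ as the linear map $\mathcal F_R\to\operatorname{Hom}(\ell,\mathbb C^\nu)$ with $w(f_a)=w_a$. For a kernel $\kappa(y,y')=\sum_t g_t(y)\overline{h_t(y')}$ with $g_t,h_t\in\mathcal F_R$, put
$$\Gamma_w(\kappa)=\sum_tw(g_t)w(h_t)^*\in M_\nu.$$
This is linear in $\kappa$ and continuous in $w$.

For fixed $w$, choose a probability measure $\mu$ representing $G(w)$ and a unit vector $v\in\ell$. The map $f\mapsto w(f)v$ is an isometry from the image of $\mathcal F_R$ in $L^2(\mu)$ into $\ell\oplus\mathbb C^d$, and it sends $1$ to $v$. Under this isometry, $\Gamma_w(\kappa)$ corresponds to the integral operator with kernel $\kappa$. Both operators vanish on the respective orthogonal complements. So norms and products may be computed in $L^2(\mu)$. No continuous choice of $\mu$ or $v$ is needed.

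Put $\delta=3/R$. Call a Hermitian kernel $\kappa\in\mathcal F_{R-1}\otimes\overline{\mathcal F_{R-1}}$ *admissible at $w$* if
$$\|\Gamma_w(\kappa)\|<1+\delta,\qquad\|\Gamma_w(\kappa)p_\ell-p_\ell\|<\delta,$$
$$\|\Gamma_w((y_a-y_a')\kappa)\|<\delta\quad\text{for all }a.$$
If $g$ is the integral operator with kernel $\kappa$, the last condition says $\|[y_a,g]\|<\delta$. All the conditions are convex in $\kappa$ and open in $w$.

An admissible kernel exists at every $w$. To see this, let $P_t$ be the projection of $L^2(\mu)$ onto the image of $\mathcal F_t$, with $P_{-1}=0$, and put
$$g=\frac1R\sum_{t=0}^{R-1}P_t.$$
This is a positive contraction that fixes $1$ and has a kernel of the required form. Since $y_a\mathcal F_t\subset\mathcal F_{t+1}$,
$$(1-P_t)y_aP_t=(P_{t+1}-P_t)\,y_a\,(P_t-P_{t-1}).$$
As $t$ varies, these contractions have orthogonal ranges and orthogonal initial spaces. Their sum therefore has norm at most $1$. Subtracting its adjoint gives $\|[y_a,g]\|\le2/R$.

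A partition of unity now gives a continuous family $w\mapsto\kappa_w$ with $\kappa_w$ admissible at $w$. Define
$$T_a(w)=\Gamma_w\big(\tfrac12(y_a+y_a')\kappa_w\big).$$
These elements are continuous and self-adjoint, and they satisfy item 1.

Let $g$ now denote the operator on $L^2(\mu)$ with kernel $\kappa_w$. Then $T_a(w)$ corresponds to $\frac12(y_ag+gy_a)$. Hence $T_a(w)T_b(w)$ corresponds to an operator within $O(\delta)$ of $y_ay_bg^2$. Since $\sum_ay_a^2=1$, items 2 and 3 follow.

At $(y,\ell)\in\mathcal L_0$, take $\mu$ to be the point mass at $y$. Then $g$ is a scalar within $\delta$ of $1$, which gives item 4. ∎

**Proof of Theorem B.** Fix $(F,\varepsilon)$. We find a suitable $\Delta$ separately for $k\ge n$ and for $k<n$.

**The case $k\ge n$.** Suppose no $\Delta$ works. Then for every $R\ge1$ there is a pair $(k_R,d_R)$ admitting no essential $(F,\varepsilon)$-multiplicative ucp map, with
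$$k_R\ge n,\qquad 2(nd_R-k_R)>(\dim\mathcal F_R)^2.$$
Carry out the preceding constructions for each $R$. Sequence algebras below are indexed by $R$, and we omit this index from $k,d,\nu,\mathcal L,\mathcal L_0$.

*A homomorphism into a sequence algebra.* By item 2 of Lemma 6.1, the $T_a$ define commuting self-adjoint elements of $\mathcal Q(C(\mathcal L,M_\nu))$ with joint spectrum in the closed unit ball of $\mathbb R^{2n-1}$. The punctured ball is $(0,1]\times Y$, so functional calculus gives
$$\Psi\colon C_0((0,1]\times Y)\to\mathcal Q(C(\mathcal L,M_\nu)).$$
By item 4, the restriction of $\Psi(f)$ to $\mathcal L_0$ is represented by $(y,\ell)\mapsto f(1,y)p_\ell$. Put $I=C_0((0,1)\times Y)$. Then $\Psi$ induces a morphism from the extension
$$0\to I\to C_0((0,1]\times Y)\to C(Y)\to0$$
to the extension
$$0\to\mathcal Q(C_0(\mathcal L\setminus\mathcal L_0,M_\nu))\to\mathcal Q(C(\mathcal L,M_\nu))\to\mathcal Q(C(\mathcal L_0,M_\nu))\to0.$$

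By item 3, $(1-T^2)p_\ell=0$ in the sequence algebra. Functions in $I$ vanish on the unit sphere, so $\Psi(I)p_\ell=0$. Together with item 1, this shows that $\Psi(I)$ lies in the corner cut out by $1_d$. Thus
$$\Psi(I)\subset\mathcal Q(C_0(\mathcal L\setminus\mathcal L_0,M_d)).$$
Fix $y_0\in Y$ and restrict to the ideal corresponding to $(0,1)\times(Y\setminus\{y_0\})\cong\mathbb R^{2n-1}$. We obtain
$$\Psi_0\colon C_0(\mathbb R^{2n-1})\to\mathcal Q(C_0(\mathcal L\setminus\mathcal L_0,M_d)).$$

*Its effect on $K$-theory.* The class $\partial\beta_{n-1}\in K_1(I)$ is the image of a generator of $K_1(C_0(\mathbb R^{2n-1}))$. By naturality of boundary maps, $\Psi_0$ sends this generator to a class with coordinates
$$\gamma_R=\partial(\beta_{n-1}\times[p_\ell])\in K^1(\mathcal L,\mathcal L_0).$$
The top component of $\operatorname{ch}(\beta_{n-1}\times[p_\ell])$ is
$$u_{n-1}\times c_1(p_\ell)^m/m!\ne0\quad\text{in }H^{2k-2}(\mathcal L_0).$$
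By Proposition 5.1, the coboundary $H^{2k-2}(\mathcal L_0)\to H^{2k-1}(\mathcal L,\mathcal L_0)$ is injective. So $\operatorname{ch}(\gamma_R)$ has a nonzero component in degree $2k-1$.

*Passing to a sphere.* Let $W_R$ be the reduced suspension of the finite complex $\mathcal L/\mathcal L_0$. Suspending $\Psi_0$ gives a homomorphism
$$C_0(\mathbb R^{2n})\to\mathcal Q(C(W_R,M_d)).$$
It sends $\beta_n$ to a class with coordinates $\tilde\gamma_R\in\widetilde K^0(W_R)$ satisfying $\operatorname{ch}_k(\tilde\gamma_R)\ne0$.

The rational Hurewicz map $\pi_{2k}(W_R)\otimes\mathbb Q\to H_{2k}(W_R;\mathbb Q)$ is surjective. Indeed, $W_R$ is homotopy equivalent to a wedge of circles and suspensions of connected complexes, and each such suspension is rationally a wedge of spheres [FHT, Theorem 24.5]. So there is a map $\sigma_R\colon S^{2k}\to W_R$ with $\sigma_R^*\operatorname{ch}_k(\tilde\gamma_R)\ne0$.

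Compose with pullback along the maps $\sigma_R$ and unitize. We obtain a unital homomorphism
$$\Phi\colon C(S^{2n})\to\mathcal Q\big(C(S^{2k_R},M_{d_R})\big)$$
such that $(\Phi_*\beta_n)_R$ is a nonzero multiple of $\beta_{k_R}$ for large $R$. For large $R$, the coordinates of a ucp lift of $\Phi$ are essential and $(F,\varepsilon)$-multiplicative. This contradicts the choice of $(k_R,d_R)$.

**The case $k<n$.** Voiculescu's almost commuting unitaries give a homomorphism $C_0(\mathbb R^2)\subset C(\mathbb T^2)\to\mathcal Q(M_i)$ under which the Bott class has coordinates $\pm1$ for large $i$ [L]. Take its $(n-k)$-fold tensor power, tensor with the inclusion $C_0(\mathbb R^{2k})\subset C(S^{2k})$, unitize, and lift. This gives an essential $(F,\varepsilon)$-multiplicative ucp map for some matrix size. Adding point evaluations gives one for every larger size. There are only finitely many $k<n$, so one $\Delta$ works for all of them. ∎
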